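\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, parskip}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}

\title[Hermitian metrics of positive scalar curvature]{Hermitian metrics of positive scalar curvature on Kato Surfaces, Hopf Surfaces, and their blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a compact K\"ahler surface admits a Riemannian metric of positive scalar curvature, then it is known to admit a K\"ahler one. In this paper, we prove the counterpart of this statement for all compact complex surfaces: if there is a Riemannian metric of positive scalar curvature, then there is one which is Hermitian, and even locally conformally K\"ahler. This happens exactly when the Kodaira dimension is $-\infty$ and the minimal model is not an Inoue surface. The main step is the construction of such a metric on every Kato surface. We also show that when the Yamabe invariant of a compact complex surface is non-positive, it can be computed using Hermitian metrics alone.
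\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler surface, the Kodaira dimension $\kappa$ determines the sign of the Yamabe invariant \cite{LeBrun99}. In particular, it determines whether there is a Riemannian metric of positive scalar curvature. Such a metric need not have anything to do with the complex structure, but one can always be found which does. This was shown for minimal surfaces by Yau \cite{Yau} and LeBrun \cite{LeBrun95}. The general case was conjectured in \cite{LeBrun95} and completed by Brown \cite{Brown}.

\begin{theorem*}
{\bf (Yau, LeBrun, Brown)} For a connected compact K\"ahler surface $X$, the following are equivalent: $X$ admits a Riemannian metric of positive scalar curvature; $X$ admits a K\"ahler metric of positive scalar curvature; $\kappa(X) = -\infty$.
\end{theorem*}

For non-K\"ahler surfaces, the condition $\kappa(X) = -\infty$ is still necessary for positive scalar curvature \cite{AL}. It is no longer sufficient, as Albanese \cite{Albanese} showed that Inoue surfaces and their blowups have Yamabe invariant zero. One is then left to ask whether the remaining surfaces with $\kappa(X) = -\infty$ carry metrics of positive scalar curvature which are compatible with the complex structure. The closest available substitute for a K\"ahler metric is a \textit{locally conformally K\"ahler} (LCK) metric. Our main result answers the question for this class of metrics. Throughout, scalar curvature means that of the Levi-Civita connection.

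\begin{theorem*}
For a connected compact complex surface $X$, the following are equivalent:
\begin{enumerate}
\item $X$ admits a Riemannian metric of positive scalar curvature;
\item $X$ admits a Hermitian metric of positive scalar curvature;
\item $X$ admits an LCK metric of positive scalar curvature;
\item $\kappa(X) = -\infty$, and $X$ is neither an Inoue surface nor a blownup Inoue surface.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Whether a compact complex surface admits a Hermitian metric of positive scalar curvature depends only on the underlying smooth manifold, and is a bimeromorphic invariant.
\end{corollary*}

We complement this by showing that if the Yamabe invariant of a compact complex surface is non-positive, then it equals the supremum of the Yamabe constants of Hermitian conformal classes.

The difficulty lies with Kato surfaces. They are diffeomorphic to $(S^1\times S^3)\# n\overline{\mathbb{CP}^2}$, so the usual connected sum construction gives Riemannian metrics of positive scalar curvature. That construction needs long necks, and inserting a long neck changes the complex structure. We deal with this by building LCK necks which shrink the two coordinate directions at different rates. Unless the surface is an Enoki surface, the rates can be chosen so that arbitrarily long necks close up to give exactly the surface we started with. Enoki surfaces are treated separately.

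The closest earlier results concern anti-self-dual Hermitian metrics, which on a non-K\"ahler surface are LCK and have positive Yamabe constant \cite{Boyer}. LeBrun \cite{LeBrun91} constructed such metrics on certain blownup Hopf surfaces and parabolic Inoue surfaces. Fujiki and Pontecorvo \cite{FP} constructed them on Inoue-Hirzebruch surfaces, and on certain parabolic Inoue surfaces and small deformations. Brunella \cite{Brunella11} showed that every Kato surface admits an LCK metric, but his construction gives no control on the curvature.

{\bf Disclaimer.} The existence results for Hopf surfaces, Kato surfaces, and their blowups do not depend on any recent work. To know that no other case arises in the implication (4) $\Rightarrow$ (3), we use the global spherical shell conjecture, whose proof appears in the recent preprints \cite{OpenAI} and \cite{Li}. We do not compute any positive Yamabe invariants. In particular, the problem of finding the value for $(S^1\times S^3)\# n\overline{\mathbb{CP}^2}$ for all $n$, see \cite{GuL}, is not settled here.

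\section{Compact Complex Surfaces}

All surfaces are assumed to be connected. A surface with $\kappa = -\infty$ and $b_1$ even is rational or ruled. If instead $b_1$ is odd, then $b_1 = 1$ and the surface is of class $\mathrm{VII}$. In the following statement, the case $b_2 = 0$ is due to Bogomolov, see \cite{Teleman}, and the case $b_2 > 0$ is the global spherical shell conjecture \cite{OpenAI}, \cite{Li}.

\begin{theorem}
\label{classification}
A minimal class $\mathrm{VII}$ surface is a Hopf surface or an Inoue surface if $b_2 = 0$, and is a Kato surface if $b_2 > 0$.
\end{theorem}

The unqualified term \textit{Inoue surface} always refers to the surfaces with $b_2 = 0$. Parabolic Inoue surfaces and Inoue-Hirzebruch surfaces are Kato surfaces.

\subsection{Hopf Surfaces}

A \textit{Hopf surface} is a compact quotient $(\C^2\setminus\{0\})/G$, where $G$ is a group of biholomorphisms acting freely and properly discontinuously. By Hartogs' theorem, the elements of $G$ extend to automorphisms of $\C^2$ fixing the origin. Kodaira \cite[Section 10]{Kodaira} showed that $G$ has a central subgroup of finite index generated by a contraction which, in suitable coordinates, takes the form
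$$\gamma(z_1, z_2) = (\alpha_1z_1 + \lambda z_2^m, \alpha_2z_2), \qquad 0 < |\alpha_1| \leq |\alpha_2| < 1, \qquad (\alpha_1 - \alpha_2^m)\lambda = 0.$$
We will use the following standard consequence.

\begin{lemma}
\label{Hopfgroup}
In suitable coordinates, one of the following holds:
\begin{enumerate}
\item $G \subset \R_{>0}\cdot U(2)$;
\item there are real numbers $\xi_1, \xi_2 \geq 1$, an integer $m \geq 1$, and a homomorphism $\tau\colon G \to \R$ with finite kernel and infinite cyclic image, such that every $h \in G$ has the form
$$h(z_1, z_2) = (az_1 + bz_2^m, dz_2), \qquad |a| = e^{\tau(h)\xi_1}, \qquad |d| = e^{\tau(h)\xi_2},$$
where $b = 0$ unless $\xi_1 = m\xi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $h \in G$ commutes with $\gamma$. By the Jordan decomposition on spaces of jets, it also commutes with $\diag(\alpha_1, \alpha_2)$. So the monomial $z_1^kz_2^l$ can occur in the $i$-th component of $h$ only if $\alpha_1^k\alpha_2^l = \alpha_i$.

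If $\gamma$ is a scalar matrix, then $G$ is linear and $\{|\det h|^{-1/2}h \mid h \in G\}$ is a relatively compact group, which gives (1). Otherwise, either $\alpha_1 \neq \alpha_2$ or $\gamma$ is a Jordan block. In both cases $h$ is triangular as in (2), with $b = 0$ unless $\alpha_1 = \alpha_2^m$. Let $(\xi_1, \xi_2)$ be a large multiple of $(-\log|\alpha_1|, -\log|\alpha_2|)$. As $\langle\gamma\rangle$ has finite index, some positive power of $h$ is a power of $\gamma$, and the remaining claims follow.
\end{proof}

\subsection{Kato Surfaces}
\label{Katosection}

Set $Y_0 = \C^2$ and $p_0 = 0$. For $j = 1, \dots, n$, let $Y_j$ be the blowup of $Y_{j-1}$ at $p_{j-1}$, let $E_j \subset Y_j$ be the exceptional curve, and let $p_j$ be a point of $E_j$. Write $\pi\colon Y_n \to \C^2$ for the blowdown map. Let $B \subset \C^2$ be a ball centred at the origin, and let $\sigma$ be a holomorphic embedding of a neighbourhood of $\overline{B}$ into $\pi^{-1}(B)$ with $\sigma(0) = p_n$. Gluing the two boundary components of $\pi^{-1}(\overline{B})\setminus\sigma(B)$ by $\sigma\circ\pi$ produces a compact complex surface $X(\pi, \sigma)$ with $b_2 = n$, called a \textit{Kato surface}. Every minimal surface with $b_2 > 0$ which contains a global spherical shell is of this form. Moreover, $X(\pi, \sigma)$ depends only on the conjugacy class of the germ of $F = \pi\circ\sigma$ at the origin; see \cite{Kato} and \cite{Dloussky}.

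For $0 \leq j < n$, the point $p_{j+1}$ corresponds to a line $\ell_j \subset T_{p_j}Y_j$. We also set $\ell_n = d\sigma(\ell_0)$. Call an index $j \in \{1, \dots, n\}$ \textit{tangential} if $\ell_j$ is tangent to $E_j$.

If no index is tangential, then no centre of the periodically continued sequence of blowups lies on two exceptional curves, and $X(\pi, \sigma)$ is called an \textit{Enoki surface}. In this case, $F$ is conjugate to
\begin{equation}
\label{Enokigerm}
F_Q(w, z) = (tw, w^nz + Q(w)),
\end{equation}
where $0 < |t| < 1$ and $Q$ is a polynomial with $Q(0) = 0$; see \cite{DK}. When $Q = 0$, the surface is a \textit{parabolic Inoue surface}, which we denote by $S_{n,t}$. These surfaces can be recognised as follows, see \cite[(1.1) and (7.1)]{Nakamura} and \cite[Section 3]{FP}.

\begin{theorem}
\label{Nakamura}
Let $X$ be a minimal class $\mathrm{VII}$ surface with $b_2 = n > 0$ which contains a cycle of rational curves and an elliptic curve. Then $X \cong S_{n,t}$. The parameter $t$ is determined by the fact that the universal covering of $X$ restricts over the elliptic curve to $\C^* \to \C^*/t^{\mathbb{Z}}$.
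\end{theorem}

\section{Yamabe Invariant and Hermitian Metrics}

Let $g$ be a metric on a four-manifold with scalar curvature $s_g$, and let $L_g = 6\Delta + s_g$, where $\Delta = d^*d$. For a positive function $u$, the metric $u^2g$ has scalar curvature $u^{-3}L_gu$. If the manifold $X$ is closed, the \textit{Yamabe constant} of $[g]$ is
$$Y(X, [g]) = \inf_{u > 0}\frac{\int_XuL_gu\,d\mu_g}{\left(\int_Xu^4d\mu_g\right)^{1/2}},$$
and the \textit{Yamabe invariant} $Y(X)$ is the supremum of the Yamabe constants of all conformal classes. If $X$ is a complex surface, we write $Y_H(X)$ for the supremum over Hermitian conformal classes. So $Y_H(X) \leq Y(X)$, and $Y_H(X) > 0$ if and only if $X$ admits a Hermitian metric of positive scalar curvature.

The following theorem collects results of \cite{LeBrun99}, \cite{Albanese}, and \cite{AL}.

\begin{theorem}
\label{known}
Let $X$ be a compact complex surface with minimal model $X_0$. If $\kappa(X) = 2$, then $Y(X) = -4\pi\sqrt{2c_1(X_0)^2}$. If $\kappa(X)$ is $0$ or $1$, or if $X_0$ is an Inoue surface, then $Y(X) = 0$.
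\end{theorem}

We identify a Hermitian metric with its fundamental form, and normalise $dd^c$ so that $dd^c|z|^2$ is the Euclidean metric. A Hermitian metric is LCK if it is locally of the form $e^fdd^c\varphi$. We call a metric \textit{admissible} if it is LCK and has positive scalar curvature. We call a positive function $\varphi$ an \textit{admissible potential} if $\varphi^{-1}dd^c\varphi$ is an admissible metric. The basic example is
$$c_z = \frac{dd^c|z|^2}{|z|^2}$$
on $\C^2\setminus\{0\}$. This is the product metric on $\R\times S^3$, and has scalar curvature $6$. Given holomorphic coordinates $\zeta$ centred at a point $p$, we say that a metric is \textit{cylindrical in $\zeta$} if the image of $\zeta$ contains the closed unit ball, and the metric equals $c_{\zeta}$ on a neighbourhood of $\{|\zeta| \leq 1\}$ with $p$ removed.

We will repeatedly use the following observation. Suppose that $e^fdd^c\varphi$ is admissible on a compact set, and fix a cutoff function $\chi$. If $(f', \varphi')$ is sufficiently close to $(f, \varphi)$ in $C^4$, then
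\begin{equation}
\label{interpolate}
e^{f + \chi(f' - f)}dd^c\big(\varphi + \chi(\varphi' - \varphi)\big)
\end{equation}
is also admissible on that set.

\subsection{Cylindrical Ends and Blowups}

The first lemma is the familiar conformal construction of a cylindrical end, compare \cite{Kobayashi}, arranged so as to respect the complex structure.

\begin{lemma}
\label{end}
Let $g$ be a Hermitian metric of positive scalar curvature on a neighbourhood $N$ of a point $p$. Let $z$ be holomorphic coordinates centred at $p$ in which $g(p)$ is Euclidean. Then there is a Hermitian metric of positive scalar curvature on $N\setminus\{p\}$ which equals $g$ outside a compact subset of $N$, and equals $c_z$ near $p$. If $g$ is LCK, the new metric can be taken to be LCK.
\end{lemma}
\begin{proof}
We have $L_g|z|^{-1} = 6|z|^{-3} + O(|z|^{-2})$, which is positive on a small punctured ball. Let $\chi$ be a cutoff function supported in this ball and equal to $1$ near $p$. For small $\delta > 0$, the function $u = 1 + \delta\chi|z|^{-1}$ satisfies $L_gu > 0$.

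Now rescale the shell $\{\varepsilon \leq |z| \leq 2\varepsilon\}$ to unit size. As $\varepsilon \to 0$, the metric $u^2g$ converges smoothly on this shell to $\delta^2c_z$. So for small $\varepsilon$, we can interpolate between the two while keeping the scalar curvature positive. If $g$ is LCK, write $g = e^fdd^c\varphi$ near $p$ with $f(p) = 0$ and $\varphi = |z|^2 + O(|z|^3)$. The rescaled potentials and conformal factors converge separately, so we can use (\ref{interpolate}).

Finally, set $t = \log|z|$. The metric $e^{2k(t)}c_z$ has positive scalar curvature whenever $k'' + (k')^2 < 1$. Letting $k$ vary slowly from $\log\delta$ to $0$ as $t$ decreases completes the proof.
\end{proof}

Let $\widehat{\C}^2$ be the blowup of $\C^2$ at the origin. We use the chart $(x, v) = (z_1, z_2/z_1)$, and denote its centre by $o$.

\begin{lemma}
\label{block}
There is an admissible metric on $\widehat{\C}^2$ which equals $c_z$ for $|z| \geq \frac{1}{2}$. There are also constants $R, S > 0$, with $\{|(Rx, Sv)| \leq 1\} \subset \{|z| < \frac{1}{2}\}$, and an admissible metric on $\widehat{\C}^2\setminus\{o\}$ which equals $c_z$ for $|z| \geq \frac{1}{2}$ and is cylindrical in $(Rx, Sv)$.
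\end{lemma}
\begin{proof}
The Burns metric $\omega = dd^c(|z|^2 + \log|z|^2)$ is a scalar-flat K\"ahler metric on $\widehat{\C}^2$. On functions of $y = 1 + |z|^2$, its Laplacian is
$$\Delta k = -\frac{4}{y}\big(y(y-1)k'\big)'.$$
Taking $k = y^{-1/2}$, we find that $y^{-1}\omega$ has scalar curvature $6(1 + y^{-1}) > 0$. On large shells rescaled to unit size, the potential and conformal factor of $y^{-1}\omega$ converge to those of $c_z$. Applying (\ref{interpolate}) and then a dilation of $\C^2$ proves the first statement. At $o$ we have $y^{-1}\omega = |dx|^2 + |dv|^2$. So applying Lemma \ref{end} at $o$ before dilating proves the second.
\end{proof}

Let $I(X)$ denote the infimum of $\|s_g^-\|_{L^2}$ over all Hermitian metrics $g$ on $X$, where $s_g^- = \min(s_g, 0)$. By H\"older's inequality, $Y_H(X) \geq -I(X)$.

\begin{corollary}
\label{blowup}
Let $\widehat{X}$ be the blowup of a compact complex surface $X$ at a point $p$. If $X$ has an admissible metric, then so does $\widehat{X}$. In general, $I(\widehat{X}) \leq I(X)$.
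\end{corollary}
\begin{proof}
Let $g$ be a Hermitian metric with $s_g(p) > 0$. Use Lemma \ref{end} to make it equal to $c_z$ near $p$. As $c_z$ is invariant under dilations, we can then glue in a small copy of the first metric of Lemma \ref{block}. The result is LCK if $g$ is, and it has positive scalar curvature wherever it differs from $g$. This proves the first statement.

For the second, it remains to arrange $s_g(p) > 0$ with an arbitrarily small change in $\|s_g^-\|_{L^2}$. Take $u = 1 - C\chi(z/\varepsilon)|z|^2$, where $z$ is as in Lemma \ref{end} and $\chi$ is a cutoff function equal to $1$ near the origin. Then $L_gu(p) = 48C + s_g(p)$, which is positive for a large fixed $C$. As $\varepsilon \to 0$, the scalar curvature of $u^2g$ stays bounded, and the volume of the set where $u \neq 1$ tends to zero.
\end{proof}

\subsection{Necks}

For $\xi = (\xi_1, \xi_2)$ with $\xi_1, \xi_2 \geq 1$, let $P^{\xi}_t = \diag(e^{t\xi_1}, e^{t\xi_2})$. We say that a function $\varphi$ on $\C^2\setminus\{0\}$ has \textit{weight $\xi$} if it depends only on $|z_1|$ and $|z_2|$, and satisfies $\varphi\circ P^{\xi}_t = e^{2t}\varphi$ for all $t$. The next lemma uses the standard momentum description of circle-invariant metrics, see \cite{HS}. What matters for us is that the ratio $\xi_1/\xi_2$ is unrestricted.

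\begin{lemma}
\label{cones}
For every $\xi$ with $\xi_1, \xi_2 \geq 1$, there is a path of admissible potentials $\varphi_\nu$ on $\C^2\setminus\{0\}$, $\nu \in [0, 1]$, continuous in $C^{\infty}_{\mathrm{loc}}$, such that $\varphi_0 = |z|^2$ and $\varphi_\nu$ has weight $(1-\nu)(1, 1) + \nu\xi$.
\end{lemma}
\begin{proof}
Choose a smooth function $\Theta$ on $[0, 1]$ with
\begin{equation}
\label{profile}
\Theta(0) = \Theta(1) = 0, \qquad \Theta'(0) = 2\xi_1, \qquad \Theta'(1) = -2\xi_2, \qquad \Theta'' < -1.
\end{equation}
To find one, take a smooth positive function $k$ with $\int_0^1(1 - \mu)k\,d\mu = 2\xi_1 - \frac{1}{2}$ and $\int_0^1\mu k\,d\mu = 2\xi_2 - \frac{1}{2}$, and solve $\Theta'' = -1 - k$ with zero boundary values. Note that $\Theta > 0$ on $(0, 1)$.

By (\ref{profile}), there are unique smooth positive functions $H_1$ and $H_2$ on $[0, 1]$ with $H_1(0) = H_2(1) = 1$ and
$$\frac{H_1'}{H_1} = \frac{2\xi_1(1-\mu)}{\Theta} - \frac{1}{\mu}, \qquad \frac{H_2'}{H_2} = \frac{1}{1-\mu} - \frac{2\xi_2\mu}{\Theta}.$$
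Consider the map $(\rho, \mu) \mapsto (|z_1|^2, |z_2|^2)$ given by
$$|z_1|^2 = e^{2\xi_1\rho}\mu H_1(\mu), \qquad |z_2|^2 = e^{2\xi_2\rho}(1 - \mu)H_2(\mu).$$
Away from the axes, write $z_j = e^{t_j + i\theta_j}$. Then
\begin{equation}
\label{differentials}
\frac{dt_1}{\xi_1} - \frac{dt_2}{\xi_2} = \frac{d\mu}{\Theta}, \qquad d\rho = \mu\frac{dt_1}{\xi_1} + (1 - \mu)\frac{dt_2}{\xi_2}.
\end{equation}
By the first equation, $t_1/\xi_1 - t_2/\xi_2$ is a function of $\mu$ which increases from $-\infty$ to $\infty$. It follows that our map is a bijection from $\R\times[0, 1]$ to the closed quadrant with the origin removed. Up to sign, its Jacobian is $4\xi_1\xi_2|z_1|^2|z_2|^2/\Theta$, which extends to a nowhere-zero function on $\R\times[0, 1]$. So the map is a diffeomorphism, and $\varphi = e^{2\rho}$ is a smooth function on $\C^2\setminus\{0\}$ of weight $\xi$.

The metric $dd^c\varphi$ is $\frac{1}{4}\sum\varphi_{t_jt_k}(dt_jdt_k + d\theta_jd\theta_k)$. Set
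$$\vartheta = \frac{\theta_1}{\xi_1} - \frac{\theta_2}{\xi_2}, \qquad \eta = \mu\frac{d\theta_1}{\xi_1} + (1 - \mu)\frac{d\theta_2}{\xi_2}.$$
Then (\ref{differentials}) gives
$$\varphi^{-1}dd^c\varphi = d\rho^2 + \eta^2 + \frac{1}{2}\left(\frac{d\mu^2}{\Theta} + \Theta\,d\vartheta^2\right).$$
The volume form is a constant multiple of $d\rho\,d\mu\,d\theta_1d\theta_2$, and hence a smooth positive multiple of the Euclidean one. So the metric is non-degenerate on the axes as well.

The last term is a two-dimensional metric with Gauss curvature $-\Theta''$, and $d\eta = d\mu\wedge d\vartheta$ is twice its area form. By O'Neill's formula, the scalar curvature of $\varphi^{-1}dd^c\varphi$ is $-2\Theta'' - 2$, which is positive.

For $\xi = (1, 1)$, the function $\Theta_0 = 2\mu(1 - \mu)$ satisfies (\ref{profile}) and gives $\varphi = |z|^2$. The required path is obtained by applying the construction to $(1 - \nu)\Theta_0 + \nu\Theta$.
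\end{proof}

We can now join a cylindrical end to one which is adapted to a much smaller, and possibly very eccentric, ellipsoid.

\begin{proposition}
\label{neck}
For every $K \geq 1$, there is $T > 0$ with the following property. Suppose that $A \in GL(2, \C)$ has singular values $e^{a_1}, e^{a_2}$ with $T \leq a_1 \leq a_2 \leq Ka_1$. Then there is an admissible metric on $\C^2\setminus\{0\}$ which equals $c_z$ for $|z| \geq \frac{1}{2}$ and is cylindrical in $Az$.
\end{proposition}
\begin{proof}
As $c_z$ is invariant under $U(2)$, we may assume that $A = \diag(e^{a_1}, e^{a_2})$. By Lemma \ref{cones}, there is a loop of admissible potentials based at $|z|^2$, each of which has a weight, and which passes through the weights $(1, K+1)$ and $(K+1, 1)$.

Fix a cutoff function $\chi$ which is $1$ for $|z| \geq \frac{1}{2}$ and $0$ for $|z| \leq \frac{1}{4}$. By compactness, we can choose potentials $\varphi_0 = |z|^2, \varphi_1, \dots, \varphi_N = |z|^2$ along the loop such that $\chi\varphi_{i-1} + (1 - \chi)\varphi_i$ is an admissible potential for each $i$. We can also arrange that their weights $\xi^1, \dots, \xi^N$ include $(1, K+1)$ and $(K+1, 1)$.

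Given $t_1, \dots, t_N \geq 2$, set $D_0 = I$ and $D_i = P^{\xi^i}_{t_i}D_{i-1}$. We start with the potential $|z|^2$ and modify it $N$ times. Suppose that the current potential equals $C\varphi_{i-1}\circ D_{i-1}$ on $\{0 < |D_{i-1}z| \leq 1\}$ for some constant $C > 0$. Replace it on this set by
$$C\big(\chi\varphi_{i-1} + (1 - \chi)\varphi_i\big)\circ D_{i-1}.$$
The result is admissible. On $\{0 < |D_{i-1}z| < \frac{1}{4}\}$ it equals $C\varphi_i\circ D_{i-1} = Ce^{-2t_i}\varphi_i\circ D_i$. This set contains $\{0 < |D_iz| \leq 1\}$ because $|D_iz| \geq e^2|D_{i-1}z|$, so we can continue.

After $N$ steps, we have an admissible metric which equals $c_z$ for $|z| \geq \frac{1}{2}$ and is cylindrical in $D_Nz$. The logarithms of the diagonal entries of $D_N$ form the vector $\sum t_i\xi^i$. This vector can be any element of
$$2\sum_{i=1}^N\xi^i + \R_{\geq 0}(1, K+1) + \R_{\geq 0}(K+1, 1),$$
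and for $T$ large, this set contains every $(a_1, a_2)$ as in the statement.
\end{proof}

\section{Kato Surfaces, Hopf Surfaces, and their blowups}

In this section we prove the main result. We begin with those Kato surfaces which have a tangential index.

The idea is to follow the sequence of blowups with a nested sequence of ellipsoids whose semi-axes are powers of a small number $r$. Each neck forces the exponents to increase, but only by a factor which can be taken as close to $1$ as we like. On the other hand, each tangential index allows us to decrease the exponents by a definite factor. So the exponents can be made periodic.

\begin{theorem}
\label{tangential}
Every Kato surface which is not an Enoki surface has an admissible metric.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{Katosection}. Choose holomorphic coordinates $\zeta^j$ centred at $p_j$ whose first axis is tangent to $\ell_j$. After a unitary change of coordinates on $\C^2$, we may take $\zeta^0 = z$ and $\zeta^n = z\circ\sigma^{-1}$. For $j \geq 1$, there is a second set of coordinates centred at $p_j$, namely
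$$\eta^j = \big(\zeta^{j-1}_1,\ \zeta^{j-1}_2/\zeta^{j-1}_1\big),$$
in which $E_j = \{\eta^j_1 = 0\}$. Write
\begin{equation}
\label{Taylor}
\zeta^j = M_j\eta^j + O(|\eta^j|^2), \qquad M_j \in GL(2, \C).
\end{equation}
The index $j$ is tangential precisely when the lower right entry of $M_j$ vanishes.

Let $m \geq 1$ be the number of tangential indices, and set $\lambda = (3/2)^{m/n} > 1$. Let $\kappa_j = \frac{2}{3}$ if $j$ is tangential, and $\kappa_j = 1$ otherwise. Define
$$a_0 = 1, \qquad b_0 = \kappa_n^{-1}, \qquad b_j = \lambda a_{j-1}, \qquad a_j = \kappa_jb_j \qquad (1 \leq j \leq n).$$
Then $0 < a_j \leq b_j \leq \frac{3}{2}a_j$ for every $j$. By the choice of $\lambda$, we have $(a_n, b_n) = (a_0, b_0)$. For $r \in (0, 1)$, set
$$A_j = \diag(r^{-a_j}, r^{-b_j}).$$
For $r$ sufficiently small, we will construct admissible metrics $g_j$ on $Y_j\setminus\{p_j\}$ such that $g_j$ is cylindrical in $A_j\zeta^j$. For $j \geq 1$, the metric $g_j$ will agree with $g_{j-1}$ outside the preimage of $\{|A_{j-1}\zeta^{j-1}| \leq \frac{1}{2}\}$, and this preimage will contain $\{|A_j\zeta^j| \leq 1\}$.

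Take $g_0 = c_{A_0z}$, and suppose that $g_{j-1}$ has been constructed. Write $a = a_{j-1}$ and $b = b_{j-1}$. We obtain $g_j$ in three steps.

\textit{Step 1: blowing up.} Using the coordinates $A_{j-1}\zeta^{j-1}$, replace $g_{j-1}$ on the unit ball by the second metric of Lemma \ref{block}. The chart $(x, v)$ of that lemma becomes $(r^{-a}\eta^j_1, r^{a-b}\eta^j_2)$, and $o$ becomes $p_j$. So we obtain an admissible metric on $Y_j\setminus\{p_j\}$ which is cylindrical in $D\eta^j$, where
$$D = \diag(Rr^{-a}, Sr^{a-b}).$$

\textit{Step 2: inserting a neck.} We claim that, up to factors bounded above and below independently of $r$, the singular values of $A_jM_jD^{-1}$ are $r^{-e_1}$ and $r^{-e_2}$, where
$$e_1 = b_j - a, \qquad e_2 = a_j - (b - a).$$
If $j$ is not tangential, then $A_j$ is a scalar matrix and the claim is clear. If $j$ is tangential, write $m_{kl}$ for the entries of $M_j$, so that $m_{22} = 0$. Then
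$$A_jM_jD^{-1} = \begin{bmatrix} r^{-e_2} & 0\\ 0 & r^{-e_1}\end{bmatrix}\begin{bmatrix} R^{-1}m_{11}r^{2a-b} & S^{-1}m_{12}\\ R^{-1}m_{21} & 0\end{bmatrix}.$$
As $2a > b$, the second factor converges to an invertible matrix as $r \to 0$, which proves the claim.

Both exponents are positive, since
$$e_1 = (\lambda - 1)a > 0, \qquad e_2 \geq \tfrac{2}{3}\lambda a - \tfrac{1}{2}a > 0.$$
So as $r \to 0$, the logarithms of the singular values tend to infinity while their ratio tends to $e_1/e_2$. For small $r$, we can therefore apply Proposition \ref{neck} in the coordinates $D\eta^j$ to the matrix $\frac{1}{4}A_jM_jD^{-1}$. This gives an admissible metric which equals $c_y$ on $\{0 < |y| \leq 4\}$, where $y = A_jM_j\eta^j$.

\textit{Step 3: changing coordinates.} On $\{|y| \leq 4\}$ we have $|\eta^j| = O(r^{a_j})$. So by (\ref{Taylor}),
$$A_j\zeta^j = y + O(r^{2a_j - b_j}).$$
As $2a_j > b_j$, the error tends to zero with $r$. It is holomorphic, so its derivatives with respect to $y$ also tend to zero on $\{|y| \leq 3\}$. For small $r$, we can therefore use (\ref{interpolate}) on the shell $\{2 \leq |y| \leq 3\}$ to pass from $c_y$ to $c_{A_j\zeta^j}$. As $\{|A_j\zeta^j| \leq 1\} \subset \{|y| < 2\}$, the resulting metric $g_j$ has the required properties.

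Now fix $r$ small enough for all $n$ stages. Let $U = \{|A_0z| < 1\}$; we may assume that $\overline{U} \subset B$. As $A_n = A_0$ and $\zeta^n = z\circ\sigma^{-1}$, we have $\sigma(\overline{U}) = \{|A_n\zeta^n| \leq 1\} \subset \pi^{-1}(U)$. The set $U$ is a ball in the coordinates $A_0z$, so gluing the boundary components of $\pi^{-1}(\overline{U})\setminus\sigma(U)$ by $\sigma\circ\pi$ gives a Kato surface. Its germ is conjugate to $F$, so it is $X(\pi, \sigma)$. Near $\partial U$, both $g_n$ and $\sigma^*g_n$ equal $c_{A_0z}$. Hence $g_n$ descends to an admissible metric on $X(\pi, \sigma)$.
\end{proof}

For an Enoki surface we would have $\lambda = 1$, which leaves no room for a long neck. Instead, we start from LeBrun's metrics on parabolic Inoue surfaces and deform. Brunella \cite{Brunella10} used this strategy to obtain LCK metrics on Enoki surfaces. We need the following stability statement.

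\begin{lemma}
\label{stability}
Suppose that $X(\pi, \sigma)$ has an admissible metric. If $\Phi$ is an automorphism of $\C^2$ which fixes the origin and is sufficiently close to the identity on a fixed neighbourhood of $\overline{B}$, then $X(\pi, \sigma\circ\Phi)$ has an admissible metric.
\end{lemma}
\begin{proof}
Lift the metric to a simply connected neighbourhood of $\pi^{-1}(\overline{B})\setminus\sigma(B)$. There it takes the form $g = e^f\omega$ with $\omega$ K\"ahler. Near $\partial B$, we have $\sigma^*g = g$ and $\sigma^*\omega = C\omega$ for some constant $C > 0$.

We first show that $\omega$ has a potential near $\partial B$. As $F(\overline{B}) \subset B$, the sets $F^k(B)$ shrink to the origin. Moreover, $F$ is injective and locally biholomorphic outside $F^{-1}(0)$. So the rule $F^*\omega = C\omega$ extends $\omega$ to a K\"ahler form on $B'\setminus\{0\}$, where $B'$ is a slightly larger ball. By Harvey's theorem \cite{Harvey}, a closed positive $(1,1)$-current on a punctured ball in $\C^2$ extends across the puncture as a closed positive current. Hence $\omega = dd^c\varphi$, where $\varphi$ is plurisubharmonic on $B'$ and smooth away from the origin.

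Near $\partial B$ we now have $(\sigma\circ\Phi)^*g = \Phi^*g = e^{f\circ\Phi}dd^c(\varphi\circ\Phi)$. If $\Phi$ is close to the identity, we can use (\ref{interpolate}) on a thin collar of the outer boundary to change $g$ so that it equals $\Phi^*g$ near $\partial B$. The metric near the inner boundary is left unchanged, so the result descends to $X(\pi, \sigma\circ\Phi)$.
\end{proof}

\begin{theorem}
\label{Enoki}
Every Enoki surface has an admissible metric.
\end{theorem}
\begin{proof}
We first treat $S_{n,t}$, for which we recall the construction of \cite{LeBrun91}. Consider hyperbolic space $\{(w, q) \in \C\times\R \mid q > 0\}$ with the metric $q^{-2}(|dw|^2 + dq^2)$. Let $d_j$ denote the distance to the point $(0, |t|^{j/n})$, and set
$$V = 1 + \sum_{j\in\mathbb{Z}}\frac{1}{e^{2d_j} - 1}.$$
Over the complement of these points, there is a circle bundle with a connection $\theta$ satisfying $d\theta = *dV$. LeBrun showed that
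$$g = V(|dw|^2 + dq^2) + q^2V^{-1}\theta^2$$
extends to a scalar-flat K\"ahler metric on a surface $W$. This surface is obtained by adding one point over each pole of $V$, and a copy of $\C^*$ over $\{q = 0, w \neq 0\}$. The function $w$ is holomorphic on $W$, and $|w|^2 + q^2\colon W \to (0, \infty)$ is smooth and proper. The dilation $(w, q) \mapsto (|t|w, |t|q)$ lifts to a holomorphic homothety of $W$. The quotient is a parabolic Inoue surface with $b_2 = n$ and universal cover $W$, and its elliptic curve is the image of $\{q = 0\}$.

The rotations $(w, q) \mapsto (e^{i\alpha}w, q)$ preserve $V$. As the base of the circle bundle is simply connected, they lift to bundle automorphisms preserving $\theta$, and hence to a continuous family of holomorphic isometries of $W$. So the map $(w, q) \mapsto (tw, |t|q)$ lifts to a biholomorphism $\gamma$ of $W$ with $\gamma^*g = |t|^2g$.

The compact surface $W/\langle\gamma\rangle$ is a deformation of the previous quotient, so it is of class $\mathrm{VII}$ with $b_2 = n$. The compact curves of $W$ form an infinite chain of rational curves of self-intersection $-2$. So $W/\langle\gamma\rangle$ is minimal and contains a cycle of rational curves. It also contains the elliptic curve $\C^*/t^{\mathbb{Z}}$, so it is $S_{n,t}$ by Theorem \ref{Nakamura}.

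Let $u = (|w|^2 + q^2)^{-1/2}$. Then $u^2g$ is invariant under $\gamma$, so it defines an LCK metric on $S_{n,t}$. On functions of $(w, q)$, the Laplacian of $g$ is
$$\Delta = -V^{-1}\big(4\partial_w\partial_{\overline{w}} + \partial_q^2 + q^{-1}\partial_q\big).$$
Hence $\Delta u = V^{-1}u^3$, and $u^2g$ has scalar curvature $6/V$. This is non-negative and not identically zero, so the first eigenvalue of the conformal Laplacian on $S_{n,t}$ is positive. A conformal change by the first eigenfunction gives an admissible metric.

Now consider the Enoki surface with germ $F_Q$ as in (\ref{Enokigerm}). Rescaling $z$ shows that $F_Q$ is conjugate to $F_{\varepsilon Q}$ for every $\varepsilon > 0$. Let $\Phi_{\varepsilon}(w, z) = (w, z + \varepsilon Q(w/t))$. Then $F_{\varepsilon Q} = \Phi_{\varepsilon}\circ F_0$, which is conjugate to $F_0\circ\Phi_{\varepsilon}$. So if $F_0 = \pi\circ\sigma$, our surface is $X(\pi, \sigma\circ\Phi_{\varepsilon})$ for all small $\varepsilon$. As $\Phi_{\varepsilon}$ tends to the identity, Lemma \ref{stability} applies.
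\end{proof}

For Hopf surfaces, we use the potentials of Lemma \ref{cones}. The passage from diagonal to non-diagonal groups by rescaling a coordinate is due to Gauduchon and Ornea \cite{GO}.

\begin{theorem}
\label{Hopf}
Every Hopf surface, primary or secondary, has an admissible metric.
\end{theorem}
\begin{proof}
In case (1) of Lemma \ref{Hopfgroup}, the metric $c_z$ descends to the quotient. In case (2), let $\varphi$ be an admissible potential of weight $\xi$. For $h(z_1, z_2) = (az_1 + bz_2^m, dz_2)$ in $G$, set
$$h_{\varepsilon}(z_1, z_2) = (az_1 + \varepsilon bz_2^m, dz_2).$$
For $\varepsilon > 0$, this action of $G$ is conjugate to the original one. For $\varepsilon = 0$, we have $\varphi\circ h_0 = e^{2\tau(h)}\varphi$. Choose a smooth compactly supported function $\beta \geq 0$ on $\R$ with $\sum_{h\in G}\beta(x + 2\tau(h)) = 1$ for all $x$, and define
$$\varphi_{\varepsilon} = \sum_{h\in G}e^{-2\tau(h)}\big(\beta(\log\varphi)\,\varphi\big)\circ h_{\varepsilon}.$$
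Then $\varphi_0 = \varphi$, and $\varphi_{\varepsilon}\circ h_{\varepsilon} = e^{2\tau(h)}\varphi_{\varepsilon}$ for every $h \in G$.

Each $h_{\varepsilon}$ commutes with the flow $P^{\xi}_t$. So $(\varphi\circ h_{\varepsilon})/\varphi$ is invariant under the flow, and converges to $e^{2\tau(h)}$ uniformly on $\C^2\setminus\{0\}$ as $\varepsilon \to 0$. Apply this to the contraction $\gamma$ and to a finite set of coset representatives of $\langle\gamma\rangle$. We see that for small $\varepsilon$, the compact set $\{e^{3\tau(\gamma)} \leq \varphi \leq 1\}$ meets every orbit, and only a fixed finite set of terms contributes to $\varphi_{\varepsilon}$ near it.

Hence $\varphi_{\varepsilon} \to \varphi$ smoothly on this compact set. For small $\varepsilon > 0$, it follows that $\varphi_{\varepsilon}^{-1}dd^c\varphi_{\varepsilon}$ is a $G$-invariant admissible metric on $\C^2\setminus\{0\}$.
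\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}
\label{main}
Let $X$ be a compact complex surface. If $\kappa(X) = -\infty$ and the minimal model of $X$ is not an Inoue surface, then $X$ admits an LCK metric of positive scalar curvature. Otherwise, $X$ admits no Riemannian metric of positive scalar curvature.
\end{theorem}
\begin{proof}
The second statement follows from Theorem \ref{known}. For the first, we may assume that $X$ is minimal by Corollary \ref{blowup}. If $b_1(X)$ is even, then $X$ admits a K\"ahler metric of positive scalar curvature \cite{Yau}. If $b_1(X)$ is odd, then $X$ is a Kato surface or a Hopf surface by Theorem \ref{classification}. These cases are covered by Theorems \ref{tangential}, \ref{Enoki}, and \ref{Hopf}.
\end{proof}

For the remaining surfaces, Corollary \ref{blowup} and some well-known families of metrics give the value of $Y_H$.

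\begin{theorem}
\label{nonpositive}
For every compact complex surface $X$, the invariants $Y_H(X)$ and $Y(X)$ have the same sign. If $Y(X) \leq 0$, then they are equal.
\end{theorem}
\begin{proof}
If $Y(X) > 0$, then $Y_H(X) > 0$ by Theorem \ref{main}. So suppose that $Y(X) \leq 0$. As $-I(X) \leq Y_H(X) \leq Y(X)$, it is enough to show that $I(X) \leq -Y(X)$. By Theorem \ref{main}, either $\kappa(X) \geq 0$ or the minimal model of $X$ is an Inoue surface. By Theorem \ref{known} and Corollary \ref{blowup}, we may assume that $X$ is minimal.

Suppose first that $X$ has a K\"ahler metric $\omega_0$. As $K_X$ is nef, the class $2\pi c_1(K_X) + \varepsilon[\omega_0]$ is K\"ahler for every $\varepsilon > 0$. By the Aubin-Yau theorem, it contains a metric $\omega_{\varepsilon}$ with Ricci form $-\omega_{\varepsilon} + \varepsilon\omega_0$. This metric has scalar curvature at least $-4$, and its volume tends to $2\pi^2c_1(X)^2$ as $\varepsilon \to 0$. So $I(X) \leq 4\pi\sqrt{2c_1(X)^2} = -Y(X)$.

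In the non-K\"ahler cases $Y(X) = 0$, so it suffices to find Hermitian metrics with bounded scalar curvature and arbitrarily small volume. If $\kappa(X) \geq 0$, then $X$ has an LCK metric with non-zero parallel Lee form \cite{Belgun}. The Lee vector field and its image under $J$ are commuting Killing fields of constant length. Shrinking the metric along the complex line they span keeps it Hermitian, and the scalar curvature stays bounded by O'Neill's formula.

Finally, let $X$ be an Inoue surface, presented as a quotient of $\mathbb{H}\times\C$ as in \cite[Section 2]{Albanese}, and write $y = \operatorname{Im}(w)$. Following Tricerri \cite{Tricerri}, consider
$$\frac{|dw|^2}{y^2} + \varepsilon^2y|dz|^2 \qquad\text{and}\qquad \frac{|dw|^2}{y^2} + \varepsilon^2\left|dz - \frac{\operatorname{Im}(z) - k\log y}{y}dw\right|^2.$$
The first metric descends to $S^{\pm}_M$. The second descends to $S^+_{N,p,q,r,t}$ for $k = \operatorname{Im}(t)/\log\alpha$, and to $S^-_{N,p,q,r}$ for $k = 0$. Both are homogeneous on $\mathbb{H}\times\C$. In the coordinates $(w, \varepsilon z)$, they become the same metrics with $(\varepsilon, k)$ replaced by $(1, \varepsilon k)$. So as $\varepsilon \to 0$, the scalar curvature stays bounded while the volume tends to zero.
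\end{proof}

Two questions remain. The first is to determine $Y_H(X)$ when it is positive, and in particular whether it depends on the complex structure. The second concerns higher dimensions, where Sha and Wang \cite{SW} have found uniruled projective manifolds with no K\"ahler metric of positive scalar curvature. In view of Theorem \ref{main}, it is natural to ask whether every uniruled projective manifold admits a Hermitian metric of positive scalar curvature.

\end{document}
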